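\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathscr F}
\newcommand{\En}{\mathscr E}
\newcommand{\Adm}{\mathscr A}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\ex}{\mathfrak e}
\newcommand{\df}{\mathfrak d}
\newcommand{\m}{\mathbf m}
\newcommand{\fh}{f_{\rm hom}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1.}}
\DeclareMathOperator{\Per}{Per}

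\title[Facets and correctors]{Facets of the Wulff shape and existence of correctors for random interfacial energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider interfacial energies on $\Z^n$, $n\ge4$, of the form
\[
\F(u)=\sum_{x\in\Z^n}\sum_{j=1}^nJ_j(x)\,|u(x+e_j)-u(x)|\,,\qquad u\colon\Z^n\to\{0,1\}\,,
\]
whose coefficients are uniformly positive, bounded, local functions of an i.i.d.\ field. We show that whenever the Wulff shape of the homogenised energy has a facet with normal $\nu$, the stationary cell problem in direction $\nu$ has a solution. The level sets of this corrector are infinitely many non-constant ground states, all asymptotic to a half-space. The disorder need not be small and $\nu$ need not be rational. In particular, the ferromagnet with such i.i.d.\ couplings has non-constant ground states unless its surface tension is differentiable in the coordinate directions.
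\end{abstract}

\maketitle

\section{Introduction}

On large scales, two phases in a heterogeneous material are separated by an interface whose energy depends only on its orientation. For random materials this is made precise by Marziani \cite{Mar} (see also \cite{Mor}). If $f$ is a stationary integrand of double-well type, then the phase-transition functionals
\begin{equation}\label{intro:pf}
\frac1\varepsilon\int_Af\Big(\omega,\frac x\varepsilon,u,\varepsilon\nabla u\Big)\dd x
\end{equation}
almost surely $\Gamma$-converge to $\int_{S_u\cap A}\fh(\nu_u)\dd\mathcal H^{n-1}$. The surface tension $\fh(\nu)$ is the limit of the rescaled minimal energies in large cubes with a planar boundary datum. The same holds for sharp interfaces \cite{CDMSZ} and for ferromagnetic lattice energies \cite{ACR,BP}, which are the discrete counterpart of \eqref{intro:pf} and the subject of this paper.

These results describe the minimal values, but not the microscopic behaviour of the minimisers. One would like to know whether $\fh(\nu)$ is the energy of an actual infinite interface, that is, of a non-constant \emph{ground state}, and whether the cell problem has a solution, or \emph{corrector}. In periodic media both answers are positive \cite{CdlL,CdlL2,CT,Val}. Moreover, in smooth periodic media the facets of the Wulff shape are determined by the gaps between plane-like minimisers \cite{CGN}.

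In random media compactness is lost. The convex form of the cell problem has linear growth, so minimising sequences are bounded only in $L^1$ of the probability space, and they may concentrate on ever sparser interfaces. This does happen in the plane, where for i.i.d.\ non-atomic couplings all ground states are constant \cite{OAI1}. In higher dimensions the existence of non-constant ground states is a long-standing problem (see \cite[Question 1.1]{BGP}). Bassan, Gilboa and Peled \cite{BGP} solved it for $n\ge4$ and independent couplings with a sufficiently concentrated law, by localising the interface orthogonal to a coordinate axis. Bovier and K\"ulske \cite{BK} had earlier treated the weakly disordered solid-on-solid model, and \cite{DEHP} deals with graphs having a quadratic elastic energy. All these proofs rely on an explicit microscopic stiffness. For a ferromagnet with strong disorder no such stiffness is available.

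\medskip

Here we show that microscopic information can be replaced by a property of the $\Gamma$-limit alone. Our main result, Theorem \ref{thm:main}, states that for $n\ge4$ \emph{every facet of the Wulff shape is realised by a corrector}, and hence by infinitely many ground states. The contrast is arbitrary, the couplings may be locally dependent and may have atoms, and the normal may be irrational. A facet means that steps on the interface have a positive cost per unit size, and it is the thermodynamic signature of a flat interface \cite{BEF,MS}. Usually this cost is deduced from a detailed description of the interface. We go in the opposite direction.

The proof has three parts. First we show that minimal interfaces are flat up to errors smaller than any power of the scale. To this end we describe the interface by a coarse shape with small entropy. By concentration, this shape can be reproduced at almost the same cost in an independent medium, where it can be tested against calibrations. Second, we construct an ordered family of almost minimal interfaces which are evenly spaced \emph{on average} over a large horizontal scale $R$. This is not yet enough, since small fluctuations at the scales between $1$ and $R$ could add up and make neighbouring interfaces coincide on most of their area. The third part rules this out. The facet provides $n-1$ divergence-free fields, with linearly independent means, which are almost tangent to every almost minimal interface. Conservation of their flux expresses the gradient of the gap between two interfaces as the divergence of a small field. A weak-type Calder\'on--Zygmund estimate then controls all the scales at once, with no loss in $R$.

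Several of these tools come from earlier work. Convexification and calibrations are used in the periodic theory \cite{CGN,CT}. Coarse-graining combined with a union bound goes back to \cite{FFS}, and is central in \cite{BGP,DZ}. The comparison of a random minimiser with deterministic skeletons is in the spirit of \cite{Ale}. Different supporting functionals at a corner are used to penalise transversal motion in \cite{OAI2}. The last part adapts Allard's strong constancy lemma \cite{All} (see also \cite{DPR}).

We also point out what is not proved. The existence of a facet is a hypothesis, and we do not verify it for any new law. Thus \cite[Question 1.1]{BGP} is reduced to a statement about $\fh$, but it is not settled. The hypothesis is natural in the coordinate directions for $n\ge5$, where the interface is predicted to be flat at every disorder strength (see \cite{BGP} and the references there). We do not treat $n=3$ or the diffuse functionals \eqref{intro:pf}, and we do not show that our ground states stay at bounded distance from a plane.

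\subsection*{Outline of the paper}
Section \ref{s:setting} introduces the model and Section \ref{s:main} contains the statements. In Section \ref{s:cell} we construct the calibrations and compare the stationary and the finite-volume cell problems. The three parts of the proof occupy Sections \ref{s:flat}, \ref{s:spacing} and \ref{s:corrector}. Two deterministic estimates are proved in the Appendix.

\section{Setting of the problem and preliminaries}\label{s:setting}

\subsection{Notation}
\begin{enumerate}[label=(\alph*)]
\item $n\ge4$ and $d:=n-1$. Points of $\Z^n$ are written $x=(y,k)$ with $y\in\Z^d$, $k\in\Z$.
\item The bond joining $x$ and $x+e_j$ is denoted by $(x,j)$. We set $\nabla_ju(x):=u(x+e_j)-u(x)$ and $\nabla_j^-u(x):=u(x)-u(x-e_j)$. The bond is \emph{cut} by $u$ if $\nabla_ju(x)\ne0$. A field $\xi$ is \emph{divergence-free} if $\sum_j\nabla^-_j\xi_j=0$.
\item $\Lambda_N:=\{0,\dots,N-1\}^d$ and $C_N:=\Lambda_N\times\Z$. For $\gamma\colon\Z^d\to\R$ we set $M_R\gamma(y):=R^{-d}\sum_{y'\in\Lambda_R}\gamma(y+y')$.
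\item $\chi_E$, $|E|$ and $\Per(E,\cdot)$ are the characteristic function, the volume and the perimeter of a set $E$. The unit cube centred at $x\in\Z^n$ is $\square_x$, and $\widehat C_N:=\bigcup_{x\in C_N}\square_x$.
\item For a unit vector $\nu$ and $a\in\R$ we set $H_a:=\{x\in\R^n\colon x\cdot\nu>a\}$. We fix an orientation of cubes with one face orthogonal to $\nu$, and $Q^\nu_r(x)$ is the open cube with this orientation, centre $x$ and side $r$. For a cube $Q$, $mQ$ is the concentric cube $m$ times larger.
\end{enumerate}
Positive constants $c,C$ may change at each occurrence. They depend only on the medium and on $\nu$. Further dependences are shown by subscripts.

\subsection{Setting of the problem}
Let $(\Omega,\mathcal T,P)$ be a product of copies of one probability space, indexed by $\Z^n$, with shifts $(\tau_x)_{x\in\Z^n}$ and expectation $\E$. A random variable $\psi$ is identified with the stationary field $\psi(x):=\psi\circ\tau_x$. The couplings are given by a random vector $J=(J_1,\dots,J_n)$ satisfying:
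\begin{enumerate}[label=($J\arabic*$)]
\item\label{J1} (bounds) $0<c_1\le J_j\le c_2<+\infty$ for every $j$;
\item\label{J2} (locality) $J$ depends on finitely many coordinates of $\omega$.
\end{enumerate}
For a set $B$ of bonds we put $\F(u,B):=\sum_{(x,j)\in B}J_j(x)|\nabla_ju(x)|$.

\begin{definition}
A map $u\colon\Z^n\to\{0,1\}$ is a \emph{ground state} if $\F(u,B)\le\F(v,B)$ whenever $v\colon\Z^n\to\{0,1\}$ differs from $u$ on a finite set and $B$ consists of the bonds meeting that set.
\end{definition}

For $p\in\R^n$ the surface tension is
\begin{equation}\label{fhom}
\fh(p):=\inf_{\psi\in L^1(\Omega)}\En(p,\psi)\,,\qquad \En(p,\psi):=\E\sum_{j=1}^nJ_j|p_j+\nabla_j\psi|\,.
\end{equation}
This is a norm on $\R^n$. It agrees with the limit of finite-volume minima with planar boundary datum, see \eqref{cellformula}. The \emph{Wulff shape} is
\[
\W:=\{z\in\R^n\colon z\cdot p\le\fh(p)\text{ for every }p\in\R^n\}\,.
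\]

\begin{definition}
We say that $\W$ has a \emph{facet} with unit normal $\nu$ if the set $\{z\in\W\colon z\cdot\nu=\fh(\nu)\}$ has dimension $n-1$. Equivalently, there is $c>0$ such that
\[
\fh(\nu+w)+\fh(\nu-w)\ge2\fh(\nu)+c|w|\quad\text{for every }w\perp\nu\,.
\]
\end{definition}

\begin{definition}
A \emph{corrector} in direction $p$ is a random function $U\colon\Z^n\to\R$, with $U(0)=0$, whose gradient is a stationary integrable field satisfying
\[
\E\nabla U=p\qquad\text{and}\qquad\E\sum_{j=1}^nJ_j|\nabla_jU|=\fh(p)\,.
\]
\end{definition}

\section{Statements of the main results}\label{s:main}

\begin{theorem}[Correctors and ground states]\label{thm:main}
Let $n\ge4$ and let $J$ satisfy \ref{J1}--\ref{J2}. Assume that $\W$ has a facet with normal $\nu$. Then there exists a corrector $U$ in direction $\nu$. Moreover, almost surely the functions $u_t:=\chi_{\{U\ge t\}}$, $t\in\R$, have the following properties:
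\begin{enumerate}[label=$(\roman*)$]
\item every $u_t$ is a ground state;
\item for every $t$, $u_t(\lfloor r\,\cdot\rfloor)\to\chi_{H_0}$ in $L^1_{\rm loc}(\R^n)$ as $r\to+\infty$;
\item infinitely many of the $u_t$ are distinct, and the bonds cut by at least one of them have positive density.
\end{enumerate}
\end{theorem}

For independent couplings the symmetries of the lattice turn this into a dichotomy.

\begin{corollary}\label{cor:iid}
Let $n\ge4$ and let the couplings of the bonds be i.i.d., with any law supported in a compact subset of $(0,+\infty)$. Then $\fh$ is differentiable at $e_n$, or almost surely there are infinitely many non-constant ground states.
\end{corollary}

\begin{proof}
The subdifferential of $\fh$ at $e_n$ is the convex set $\{z\in\W\colon z_n=\fh(e_n)\}$. It is invariant under the signed permutations of the first $d$ coordinates. Hence it is either a point or a facet.
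\end{proof}

On the way we show that the infimum in \eqref{fhom} is approached by fields $\psi$ whose size grows more slowly than any power of the inverse error.

\begin{theorem}[Approximate correctors]\label{thm:approx}
Under the assumptions of Theorem \ref{thm:main}, for every $\alpha\in(0,1)$ there is $C_\alpha$ such that
\[
\inf_{\psi\in L^1(\Omega)}\big(\En(\nu,\psi)+\lambda\E|\psi|\big)\le\fh(\nu)+C_\alpha\lambda^{1-\alpha}\quad\text{for every }\lambda\in(0,1]\,.
\]
\end{theorem}

\begin{remark}
Unlike the homogenisation theorem, Theorem \ref{thm:main} fails for general ergodic media. Let $J_j=1$ for $j<n$ and $J_n(y,k)=a_k$, with $(a_k)$ independent and uniform on $[1,2]$. The constant fields $(w,1)$ with $|w_j|\le1$ are divergence-free and bounded by $J$, so they belong to $\W$. Placing the jumps on the layers where $a_k$ is close to $1$ gives $\fh(e_n)=1$. Thus $\W$ has a facet with normal $e_n$. A corrector would satisfy $\E[(J_n-1)|\nabla_nU|]=0$, which contradicts $\E\nabla_nU=1$.
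\end{remark}

In the rest of the paper the assumptions of Theorem \ref{thm:main} are in force. After relabelling the axes and possibly changing the sign of $\nu$, we have $\nu_n>0$. We set
\[
p:=\nu/\nu_n\,,\qquad \ell(x):=p\cdot x\,,\qquad\sigma:=\fh(p)\,,\qquad u^0:=\chi_{\{\ell\ge0\}}\,.
\]
Thus $\ell(x+e_n)=\ell(x)+1$. By homogeneity we may work with $p$ in place of $\nu$. For a convex, even, Lipschitz function $V$ with $V(0)=0$ we put
\[
\sigma_V:=\inf_{\psi\in L^1(\Omega)}\big(\En(p,\psi)+\E V(\psi)\big)\,.
\]

\section{Calibrations and cell problems}\label{s:cell}

\subsection{Calibrations}
Let $z$ be a relative interior point of the facet, so that $z\cdot p=\sigma$. Choose $\kappa>0$ so small that $z\pm v^i\in\W$, where
\[
v^i:=\kappa(e_i-p_ie_n)\,,\qquad i=1,\dots,d\,.
\]
These vectors span $p^\perp$.

\begin{lemma}\label{lem:cal}
There are stationary divergence-free fields $\xi^{\pm i}$ with $|\xi^{\pm i}_j|\le J_j$ and $\E\xi^{\pm i}=z\pm v^i$.
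\end{lemma}

\begin{proof}
Let $z'\in\W$. The map $p'+\nabla\psi\mapsto z'\cdot p'$, for $p'\in\R^n$ and $\psi\in L^1(\Omega)$, is a linear functional on a subspace of $L^1(\Omega;\R^n)$. It is dominated by the norm $\Phi\mapsto\E\sum_jJ_j|\Phi_j|$. A Hahn--Banach extension is represented by a field $\xi'$ with $|\xi'_j|\le J_j$, $\E\xi'=z'$ and $\E[\xi'\cdot\nabla\psi]=0$ for every $\psi$. The last identity says that $\xi'$ is divergence-free.
\end{proof}

We set
\[
\xi:=\frac1{2d}\sum_{i=1}^d(\xi^{+i}+\xi^{-i})\,,\qquad X^i:=\tfrac12(\xi^{+i}-\xi^{-i})\,,\qquad \ex_j(u):=J_j|\nabla_ju|-\xi_j\nabla_ju\,.
\]
Then $\E\xi=z$ and $\E X^i=v^i$. The \emph{excess} $\ex_j(u)$ is the mean of the $2d$ non-negative numbers $J_j|\nabla_ju|-\xi^{\pm i}_j\nabla_ju$. Therefore, on every bond,
\begin{equation}\label{tangent}
|X^i_j\nabla_ju|\le d\,\ex_j(u)\,,\qquad-\xi_j\nabla_ju\le\ex_j(u)\,.
\end{equation}

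\subsection{The problem in a cylinder}
Let $\Adm_N$ be the countable set of all $u\colon\Z^n\to\{0,1\}$ such that $\{u\ne u^0\}$ is a finite subset of $C_N$. Let $B_N$ be the set of bonds meeting $C_N$, and put
\[
\F_N(u):=\F(u,B_N)\,,\qquad\m_N:=\inf_{\Adm_N}\F_N\le\F_N(u^0)\le CN^d\,.
\]
Since $\xi$ is divergence-free, $\sum_{B_N}\xi_j\nabla_ju$ does not depend on $u\in\Adm_N$. For $u=u^0$ its expectation is $\sigma N^d+O(N^{d-1})$, because $\sum_k\nabla_ju^0(y,k)=\nabla_j\lfloor\ell\rfloor(y,0)$. Thus every random $u\in\Adm_N$ satisfies
\begin{equation}\label{totalexcess}
0\le\E\sum_{(x,j)\in B_N}\ex_j(u)(x)\le\E\F_N(u)-\sigma N^d+CN^{d-1}\,.
\end{equation}

\begin{lemma}\label{lem:min}
There is a measurable minimiser $u^*$ of $\F_N$ in $\Adm_N$, ranging in a finite set, with the following properties:
\begin{enumerate}[label=$(\roman*)$]
\item $u^*$ cuts at most $CN^d$ bonds of $B_N$, and at most $Cs^d$ bonds in any ball of radius $s\ge1$;
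\item some lattice path of length at most $CN^d$, starting from $0$, meets every bond of $B_N$ cut by $u^*$ or by $u^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Flipping a finite connected component of a phase lowers both $\F_N$ and the number of cut bonds, and each phase has exactly one infinite component. So it suffices to consider competitors with two connected phases and at most $CN^d$ cut bonds in $B_N$.

The unions of the closed unit cubes of the two phases are then connected closed sets covering $\R^n$. Since $\R^n$ is unicoherent, their intersection is connected. This intersection is the union of the faces dual to the cut bonds. Outside $B_N$ the cut bonds are those of $u^0$. It follows that the bonds in $(ii)$ form a connected set, if bonds at distance at most $C$ are regarded as adjacent. Walking around a spanning tree gives $(ii)$.

In particular there are only finitely many such competitors, and we let $u^*$ be the first minimiser in a fixed list. The local bound in $(i)$ follows by comparison with the function obtained by setting $u^*$ equal to $0$ on the intersection of $C_N$ with a lattice box.
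\end{proof}

We now pass from the stationary problem to the cylinder. Given $\psi\in L^1(\Omega)$, let $U:=\ell+\psi$ and $u_t:=\chi_{\{U\ge t\}}$. We write $\langle\cdot\rangle$ for the expectation with respect to $\dd t\otimes P$ on $[0,1)\times\Omega$. Call $g(t,x,\omega)$ \emph{covariant} if
\[
g(t,x+w,\omega)=g(t-\ell(w),x,\tau_w\omega)\quad\text{for every }w\in\Z^n\,.
\]
For example, $u_t(x)$ is covariant. For covariant $g\ge0$, shifting $(y,k)$ to the origin gives
\begin{equation}\label{unfold}
\Big\langle\sum_{k\in\Z}g(t,(y,k))\Big\rangle=\E\int_\R g(t,0)\dd t\,.
\end{equation}
Moreover, covariant fields that do not depend on $k$ are stationary in $y$ under $\dd t\otimes P$. Indeed, for fixed $y'$ the map $(t,\omega)\mapsto(t-\ell(w),\tau_w\omega)$ preserves this measure, where $w=(y',k)$ and $k$ is chosen so that $t-\ell(w)\in[0,1)$.

Let $u_t^N$ be equal to $u_t$ in $C_N$ and to $u^0$ elsewhere. For $t\in[0,1)$ we have $\E\sum_k|u_t-u^0|(y,k)\le C(1+\E|\psi|)$, so that $u_t^N\in\Adm_N$ almost surely. We use this bound on the lateral bonds, and \eqref{unfold} with the coarea formula on the others, to obtain
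\begin{equation}\label{restrict}
\langle\F_N(u^N_t)\rangle\le N^d\En(p,\psi)+C_\psi N^{d-1}\,.
\end{equation}

For the converse passage we regard the column of $u$ above $y$ as a step function $u_{[y]}$ on $\R$:
\[
u_{[y]}(s):=u(y,k)\quad\text{for }s\in\big[\ell(y,k)-\tfrac12,\ell(y,k)+\tfrac12\big)\,.
\]
The \emph{height} of such a function $w$ is $h(w):=\int_\R(\chi_{\{s\ge0\}}-w(s))\dd s$.

\begin{lemma}[Superposition]\label{lem:super}
Let $u\in\Adm_N$ be random, with $\E\sum_x|u-u^0|(x)<+\infty$, and set $\hat u(\omega)(y,k):=u(\tau_{-ke_n}\omega)(y,k)$. Then, for every deterministic $g\colon\Lambda_N\to\R$,
\[
\sigma_VN^d\le\E\F_N(u)+\sum_{y\in\Lambda_N}\E V\big(h(\hat u_{[y]})-g(y)\big)+CN^{d-1}\,.
\]
\end{lemma}

\begin{proof}
Since $\hat u(x)$ and $u(x)$ have the same law, $\Psi_y:=-h(\hat u_{[y]})$ is integrable. Set $\Phi(y,k):=\Psi_y\circ\tau_{ke_n}$ on $C_N$, and $\Phi:=0$ elsewhere. As $h(u^0_{[y]})=\ell-\lfloor\ell\rfloor-\frac12$, for $x\in C_N$ we have
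\[
\ell(x)+\Phi(x)=\lfloor\ell(x)\rfloor+\tfrac12+\sum_{m\in\Z}\big(u(\tau_{me_n}\omega)-u^0\big)(x-me_n)\,.
\]
Also $\nabla\lfloor\ell\rfloor=\sum_m\nabla u^0(\cdot-me_n)$. Hence on the bonds contained in $C_N$
\[
p_j\chi_{C_N}(x)+\nabla_j\Phi(x)=\sum_{m\in\Z}\nabla_ju(\tau_{me_n}\omega)(x-me_n)\,.
\]
On the other bonds of $B_N$ the same holds up to a bounded error, and outside $B_N$ the left-hand side vanishes. By stationarity,
\begin{equation}\label{super1}
\sum_{y\in\Z^d}\sum_{j=1}^n\E\big[J_j|p_j\chi_{C_N}+\nabla_j\Phi|\big](y,0)\le\E\F_N(u)+CN^{d-1}\,.
\end{equation}
Now define $\psi:=N^{-d}\sum_{y\in\Lambda_N}(\Psi_y\circ\tau_{(-y,0)}+g(y))$. Then
\[
p+\nabla\psi(0)=N^{-d}\sum_{y\in\Z^d}\big((p\chi_{C_N}+\nabla\Phi)(y,0)\big)\circ\tau_{(-y,0)}\,.
\]
So $N^d\En(p,\psi)$ is at most the left-hand side of \eqref{super1}. Finally $N^d\E V(\psi)\le\sum_y\E V(\Psi_y+g(y))$ by convexity, and $V$ is even.
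\end{proof}

Taking $V=0$ and $u=u^*$, and recalling \eqref{restrict}, we recover the cell formula
\begin{equation}\label{cellformula}
\lim_{N\to+\infty}N^{-d}\,\E\m_N=\sigma\,.
\end{equation}

The next lemma is the only place where \ref{J2} is needed, apart from ergodicity.

\begin{lemma}[Concentration]\label{lem:conc}
Let $\Pi_g\colon\Adm_N\to[0,+\infty)$, $g\in\G$, be finitely many deterministic functions. Assume that $Z_g:=\inf_{\Adm_N}(\F_N+\Pi_g)\le C_0N^d$ for all $g$ and $\omega$. Then
\[
\E\max_{g\in\G}|Z_g-\E Z_g|\le C_{C_0}\big(N^d\log(2\#\G)\big)^{1/2}\,.
\]
\end{lemma}

\begin{proof}
We use the following standard consequence of Talagrand's convex distance inequality \cite[Theorem 4.1.1]{Tal}. Let $Z$ be a function of finitely many independent variables. Suppose that for every $\omega$ there are weights $a_x(\omega)\ge0$ with $\sum_xa_x(\omega)^2\le v$ and
\[
Z(\omega')\le Z(\omega)+\sum_xa_x(\omega)\chi_{\{\omega_x\ne\omega'_x\}}\quad\text{for every }\omega'\,.
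\]
Then $Z$ differs from its median by at least $s$ with probability at most $4e^{-s^2/(4v)}$.

The infimum defining $Z_g$ can be restricted to competitors cutting at most $(C_0N^d+1)/c_1$ bonds of $B_N$. By dominated convergence we may further restrict it to finitely many of them. Let $a_x(\omega)$ be $c_2$ times the number of bonds of $B_N$ which are cut by the minimiser at $\omega$ and whose coupling depends on $\omega_x$. By \ref{J2}, $a_x\le C$ and $\sum_xa_x\le C_{C_0}N^d$. So $v=C_{C_0}N^d$ is admissible, and a union bound gives the claim.
\end{proof}

\section{Flatness of minimal interfaces}\label{s:flat}

In this section we prove Theorem \ref{thm:approx}. All the sets $E\subset\R^n$ considered here have locally finite perimeter and coincide with $H_0$ outside a bounded set. We measure their roughness at scale $r$ by
\[
b(E,r):=r^{-n}\int_{\R^n}\beta(E,Q^\nu_r(x))\dd x\,,\qquad\beta(E,Q):=\min_{a\in\R}|(E\triangle H_a)\cap Q|\,.
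\]
We measure their averaged tilt at scale $\rho$ by
\[
T(E,\rho):=\sup\Big\{\int\zeta\cdot{\rm d}D\chi_E\colon\zeta\in C_c(\R^n;\R^n),\ |\zeta|\le1,\ \zeta\cdot\nu\le0,\ {\rm Lip}\,\zeta\le\rho^{-1}\Big\}\,.
\]
For $u\in\Adm_N$, let $E_u$ be the union of $H_0\setminus\widehat C_N$ and of the cubes $\square_x$ with $x\in C_N$ and $u(x)=1$. We write $E^*:=E_{u^*}$. Lemma \ref{lem:min}$(i)$ and Lemma \ref{lem:geom} give, for $R,\rho\ge1$,
\begin{equation}\label{geom}
b(E^*,R)\le CRN^d\,,\qquad b(E^*,R)\le Cb(E^*,4\rho)+CR\,T(E^*,\rho)\,.
\end{equation}

We first approximate $E^*$ by a member of a small family of shapes.

\begin{lemma}\label{lem:shapes}
For integers $N\ge r\ge2$ there are a deterministic family $\G$ of sets and a random $G^*\in\G$ such that:
\begin{enumerate}[label=$(\roman*)$]
\item $\log(2\#\G)\le C(N/r)^d\log r$;
\item $|E^*\triangle G^*|\le Cb(E^*,2r)+CN^d$;
\item every $G\in\G$ equals $H_0$ outside the $Cr$-neighbourhood of $\widehat C_N$, and has perimeter at most $CN^d$ in that neighbourhood;
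\item for every $G\in\G$ there is $u\in\Adm_N$, cutting at most $CN^d$ bonds of $B_N$, with $|E_u\triangle G|\le CrN^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Tile $\R^n$ with a grid of cubes $Q^\nu_r$ whose faces orthogonal to $\nu$ lie in $\{x\cdot\nu\in r\Z\}$. In each cube $Q$ replace $E^*$ by a half-space attaining $\beta(E^*,Q)$, and call $G'$ the resulting set. Then $|E^*\triangle G'|\le2^nb(E^*,2r)$. We obtain $G^*$ by rounding the heights of these half-spaces down to integers, and we let $\G$ be the set of the possible values of $G^*$.

Call a cube $Q$ \emph{marked} if it meets $\widehat C_N$ and $\chi_{G'}$ is not a.e.\ constant in $3Q$. We claim that then $\Per(E^*,3Q)\ge cr^d$. If both $E^*$ and its complement have volume at least $r^n/4$ in $3Q$, this is the relative isoperimetric inequality. Otherwise suppose that $|E^*\cap3Q|<r^n/4$, the other case being symmetric. Take a grid cube $Q'\subset3Q$ with $|G'\cap Q'|>0$. Since $G'$ approximates $E^*$ in $Q'$ at least as well as the empty set does, $E^*$ fills at least half of $G'\cap Q'$. So some slices of $Q'$ orthogonal to $\nu$ are at least half filled by $E^*$, while others are less than one quarter filled. This gives $\Per(E^*,Q')\ge r^d/4$ and proves the claim.

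There are therefore at most $M:=\lceil C(N/r)^d\rceil$ marked cubes. Each contributes at most $Cr^d$ to the rounding error and to the perimeter, and away from them the boundary of $G^*$ is contained in $\partial H_0$. This proves $(ii)$ and $(iii)$. Property $(iv)$ follows from $(ii)$ and \eqref{geom}, by choosing for $u$ a value of $u^*$ which produces $G$.

The set $G^*$ is determined by the marked cubes and by its restrictions to them, each of which has $r+1$ possible values. Indeed, an unmarked cube meeting $\widehat C_N$ carries the same constant value as all its neighbours. This value can thus be followed until one reaches a marked cube or a cube disjoint from $\widehat C_N$.

Every marked cube is within distance $Cr$ of the path in Lemma \ref{lem:min}$(ii)$. Order the marked cubes along this path. The successive differences of their grid coordinates, starting from the origin, are at most $M$ vectors of $\Z^n$ with total length at most $CN^d\le Cr^dM$. There are at most $(Cr^d)^{nM}$ such sequences, and $(i)$ follows.
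\end{proof}

Next we show that following a tilted \emph{deterministic} shape is expensive. For $x\in\Z^n$ we write $\bar G(x):=|G\cap\square_x|$.

\begin{lemma}\label{lem:tilt}
For every $G\in\G$, every $\rho\ge1$ and every random $u\in\Adm_N$,
\[
T(G,\rho)\le C\Big(\E\F_N(u)+\frac1\rho\E|E_u\triangle G|-\sigma N^d\Big)+\frac C\rho N^d+C_{r,\rho}N^{d-1}\,.
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be admissible for $T(G,\rho)$. Where $G=H_0$ the measure $\zeta\cdot D\chi_G$ is non-positive. So, after multiplying by a cut-off, we may suppose that ${\rm Lip}\,\zeta\le2/\rho$ and that $\zeta$ vanishes outside the $C(r+\rho)$-neighbourhood of $\widehat C_N$.

Put $X^0:=-\xi$ and $v^0:=-z$, and write $\zeta=\sum_{i=0}^d\zeta_iv^i$. Then $|\zeta_i|\le C$, ${\rm Lip}\,\zeta_i\le C/\rho$, and $\zeta_0=-\zeta\cdot p/\sigma\ge0$. By \eqref{tangent} and \eqref{totalexcess}, for $i=0,\dots,d$,
\begin{equation}\label{tilt1}
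\E\sum_x\zeta_iX^i\cdot\nabla u\le C\big(\E\F_N(u)-\sigma N^d\big)+C_{r,\rho}N^{d-1}\,.
\end{equation}
Since $X^i$ is bounded and divergence-free, a summation by parts gives
\begin{equation}\label{tilt2}
\begin{split}
\Big|\sum_x\zeta_iX^i\cdot\nabla(u-\bar G)\Big|&=\Big|\sum_{x,j}(u-\bar G)(x+e_j)\,X^i_j(x)\,\nabla_j\zeta_i(x)\Big|\\
&\le\frac C\rho|E_u\triangle G|+C_{r,\rho}N^{d-1}\,.
\end{split}
\end{equation}
As $G$ and $\zeta$ are deterministic and $\E X^i=v^i$,
\begin{equation}\label{tilt3}
\sum_{i=0}^d\E\sum_x\zeta_iX^i\cdot\nabla\bar G=\sum_x\zeta\cdot\nabla\bar G\,.
\end{equation}
Finally, $\nabla_j\bar G(x)=\int_{\square_x}(\chi_G(\cdot+e_j)-\chi_G)$. Hence the right-hand side of \eqref{tilt3} is obtained from $\int\zeta\cdot{\rm d}D\chi_G$ by replacing each component of $\zeta$ by an average of its values at bounded distance. By Lemma \ref{lem:shapes}$(iii)$ the two quantities differ by at most $CN^d/\rho+C_{r,\rho}N^{d-1}$. We conclude by combining \eqref{tilt1}--\eqref{tilt3}, recalling that $\E\F_N(u)-\sigma N^d\ge-CN^{d-1}$.
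\end{proof}

\begin{proposition}\label{prop:flat}
For every $\alpha>0$ and $R\ge1$,
\[
\bar b(R):=\limsup_{N\to+\infty}N^{-d}\,\E b(E^*,R)\le C_\alpha R^\alpha\,.
\]
\end{proposition}

\begin{proof}
\textit{Step 1: passage to an independent medium.}
Let $r\ge2$ be an integer and $0<\lambda\le3/r$. For $G\in\G$ set
\[
Z_G:=\inf_{u\in\Adm_N}\big(\F_N(u)+\lambda|E_u\triangle G|\big)\,,\qquad\bar Z(G):=\E Z_G\,.
\]
By Lemma \ref{lem:shapes}$(iv)$ we have $Z_G\le CN^d$. Moreover $Z_{G^*}\le\m_N+\lambda|E^*\triangle G^*|$. Since $d\ge3$, we have $r^{-d/2}(\log r)^{1/2}\le Cr^{-4/3}$. Lemma \ref{lem:conc}, Lemma \ref{lem:shapes} and \eqref{cellformula} therefore yield
\begin{equation}\label{transplant}
\limsup_{N\to+\infty}N^{-d}\,\E\bar Z(G^*)\le\sigma+C\lambda\big(\bar b(2r)+1\big)+Cr^{-4/3}\,.
\end{equation}

\step{2: the tilt}
Let $\rho\ge1$, $\lambda:=1/\rho$ and $r:=\lceil2\rho^{3/4}\rceil$. For each $G\in\G$ apply Lemma \ref{lem:tilt} to a random competitor attaining $Z_G$ up to an error $1$. We get the deterministic inequality
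\[
T(G,\rho)\le C\big(\bar Z(G)-\sigma N^d\big)+CN^d/\rho+C_\rho N^{d-1}\,,
\]
which we evaluate at $G=G^*$. An integration by parts gives $T(E^*,\rho)\le T(G^*,\rho)+C|E^*\triangle G^*|/\rho$. Thus, by \eqref{transplant} and Lemma \ref{lem:shapes}$(ii)$,
\[
\limsup_{N\to+\infty}N^{-d}\,\E T(E^*,\rho)\le\frac C\rho\big(\bar b(2r)+1\big)\,.
\]

\step{3: iteration}
By \eqref{geom} the statement holds for $\alpha=1$. If it holds for some $\alpha$, then Step 2 and \eqref{geom} give
\[
\bar b(R)\le C_\alpha\rho^\alpha+C_\alpha R\rho^{\frac34\alpha-1}\quad\text{for every }\rho\ge1\,.
\]
Choosing $\rho$ with $R=\rho^{1+\alpha/4}$, we obtain the statement for the exponent $\alpha'$ defined by $1/\alpha'=1/\alpha+1/4$. Repeating this, we reach arbitrarily small exponents.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Let $V(s):=\lambda|s|$ and $r:=\lceil2/\lambda\rceil$. For $G\in\G$ apply Lemma \ref{lem:super} with $g(y):=h(\bar G_{[y]})$ and with a random $u$ attaining $Z_G$ up to an error $1$. Since
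\[
\sum_{y\in\Lambda_N}\E|h(\hat u_{[y]})-g(y)|\le\sum_{x\in C_N}\E|u(x)-\bar G(x)|\le\E|E_u\triangle G|\,,
\]
we find $\sigma_VN^d\le\bar Z(G)+CN^{d-1}$ for every $G\in\G$. Then \eqref{transplant} and Proposition \ref{prop:flat} give $\sigma_V\le\sigma+C_\alpha\lambda^{1-\alpha}$.
\end{proof}

\section{Evenly spaced interfaces}\label{s:spacing}

Given $\psi\in L^1(\Omega)$ and an integer $\theta\ge1$, let $U=\ell+\psi$ and $u_t=\chi_{\{U\ge t\}}$ as before. The \emph{gap} between the interfaces at levels $t$ and $t+\theta$ is
\begin{equation}\label{gap}
\gamma_t(y):=\sum_{k\in\Z}(u_t-u_{t+\theta})(y,k)=\#\{k\colon t\le U(y,k)<t+\theta\}\,.
\end{equation}
Under $\dd t\otimes P$ this is a stationary field on $\Z^d$, denoted by $\gamma$. By \eqref{unfold}, $\langle\gamma\rangle=\theta$.

\begin{proposition}\label{prop:spacing}
For every integer $R\ge1$ there is $\psi_R\in L^1(\Omega)$ such that
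\begin{equation}\label{smallexcess}
\En(p,\psi_R)\le\sigma+CR^{-25/24}
\end{equation}
and, for every integer $\theta\ge1$ with $2\theta+1\le R^{1/4}$, the corresponding gap satisfies
\begin{equation}\label{meangap}
\langle|M_R\gamma-\theta|\rangle\le C+C\theta R^{-1/24}\,.
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1: choice of $\psi_R$.}
Let $\mu:=R^{-3/2}$ and $K:=R^{1/4}$. Let $V$ be the even $C^1$ function with $V(0)=0$ and $V''=\mu\chi_{(-K,K)}$. Then $V(s)\le R^{-5/4}|s|$, and Theorem \ref{thm:approx} with $\alpha=1/6$ gives $\sigma_V\le\sigma+CR^{-25/24}$. Choose $\psi=\psi_R$ with
\begin{equation}\label{almostmin}
\En(p,\psi)+\E V(\psi)\le\sigma_V+\mu\,.
\end{equation}
Then \eqref{smallexcess} holds and $\E V(\psi)\le CR^{-25/24}$. As $V(K/2)=1/(8R)$, we get
\begin{equation}\label{tail}
P(|\psi|\ge K/2)\le CR^{-1/24}\,.
\end{equation}

\step{2: the penalty of a single interface}
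For a column $w\colon\R\to\{0,1\}$ and $a\in\R$ put
\[
\pi(w,a):=\int_\R V'(s-a)\big(\chi_{\{s\ge a\}}-w(s)\big)\dd s\,.
\]
The integrand is non-negative and affine in $w$. Writing $h=h(w)$, we have
\[
\pi(w,a)-V(h-a)=\int_\R\big(V'(s-a)-V'(h-a)\big)\big(\chi_{\{s\ge h\}}-w(s)\big)\dd s\ge0\,.
\]
In the notation of Lemma \ref{lem:super}, $\E\pi(\hat u_{[y]},a)=\E\pi(u_{[y]},a)$. So that lemma shows that, for every deterministic $g\colon\Lambda_N\to\R$,
\begin{equation}\label{jensen}
\E Z_g\ge\sigma_VN^d-CN^{d-1}\,,\quad\text{where}\quad Z_g:=\inf_{u\in\Adm_N}\Big(\F_N(u)+\sum_{y\in\Lambda_N}\pi(u_{[y]},g(y))\Big)\,.
\end{equation}
Next, $\partial_a\pi(w,a)=\mu\big(\int_{a-K}^{a+K}w\dd s-K\big)$, and this is $\mu$-Lipschitz in $a$. Hence
\begin{equation}\label{taylor}
\pi((u_t)_{[y]},t\pm1)\le\pi((u_t)_{[y]},t)\pm\mu\,m_t(y)+\frac\mu2\,,\qquad m_t(y):=\int_{t-K}^{t+K}(u_t)_{[y]}\dd s-K\,.
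\end{equation}
The field $m$ is covariant. Finally, by \eqref{unfold} and $V''\le\mu$,
\begin{equation}\label{meanpenalty}
\langle\pi((u_t)_{[y]},t)\rangle=\int_{-1/2}^{1/2}\E V(\psi-s)\dd s\le\E V(\psi)+\frac\mu2\,.
\end{equation}

\step{3: the averages of $m$ are bounded}
Let $N$ be a multiple of $R$ and divide $\Lambda_N$ into $(N/R)^d$ translates $\Lambda$ of $\Lambda_R$. For fixed $t\in[0,1)$ consider the $2^{(N/R)^d}$ functions $g$ which are equal to $t+1$ or to $t-1$ on each $\Lambda$. Testing with $u^0$ gives $Z_g\le CN^d$. By \eqref{jensen}, Lemma \ref{lem:conc} and $R^{-d/2}\le\mu$,
\[
\E\min_gZ_g\ge(\sigma_V-C\mu)N^d-CN^{d-1}\,.
\]
On the other hand, we can test with $u_t^N$ and choose the better sign in \eqref{taylor} on each $\Lambda$. This gives
\[
\min_gZ_g\le\F_N(u_t^N)+\sum_{y\in\Lambda_N}\pi((u_t)_{[y]},t)+\frac\mu2N^d-\mu\sum_\Lambda\Big|\sum_{y\in\Lambda}m_t(y)\Big|\,.
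\]
We take $\langle\cdot\rangle$, use \eqref{restrict}, \eqref{almostmin} and \eqref{meanpenalty}, divide by $\mu N^d$, and let $N\to+\infty$. The result is
\begin{equation}\label{balance}
\langle|M_Rm|\rangle\le C\,.
\end{equation}
By covariance the same bound holds for $m_{t+\theta}$.

\step{4: the gap}
Since $u_t\ge u_{t+\theta}$, we can restrict the sum in \eqref{gap} to the window $[t-K,t+K]$:
\[
\gamma_t(y)\ge m_t(y)-m_{t+\theta}(y)+\int_{t+K}^{t+K+\theta}(u_{t+\theta})_{[y]}\dd s-\int_{t-K}^{t-K+\theta}(u_{t+\theta})_{[y]}\dd s\,.
\]
Recall that $K\ge2\theta+1$. So, at the sites where $|\psi|<K/2$, the first integrand is $1$ and the second is $0$. By \eqref{tail} and \eqref{balance},
\[
\langle(\theta-M_R\gamma)^+\rangle\le C+C\theta R^{-1/24}\,.
\]
As $\langle M_R\gamma\rangle=\theta$, this implies \eqref{meangap}.
\end{proof}

\section{Existence of the corrector}\label{s:corrector}

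We now show that the gap is close to $\theta$ on single columns, and not only on average. The essential point is that $\theta$ does not depend on $R$.

\begin{proposition}\label{prop:gap}
There are an integer $\theta\ge16$ and $R_0$ such that, for every $R\ge R_0$, the function $U_R:=\ell+\psi_R$ satisfies
\begin{equation}\label{nondeg}
P\Big(\max_{0\le k\le2\theta}|U_R(ke_n)-U_R(0)|\ge1\Big)\ge\frac18\,.
\end{equation}
\end{proposition}

\begin{proof}
We write $U=U_R$ and $w:=u_t-u_{t+\theta}$. Almost surely $w$ has finite support in every column.

\step{1: conservation of the flux}
For $i,j\le d$ let $Y^i_j(y):=\sum_k(X^i_jw)(y,k)$. The vertical differences telescope and $X^i$ is divergence-free. Hence
\[
\sum_{j=1}^d\nabla^-_jY^i_j(y)=\sum_k\sum_{j=1}^n\nabla_j^-(X^i_jw)(y,k)=\sum_k\sum_{j=1}^n(X^i_j\nabla_jw)\big((y,k)-e_j\big)\,.
\]
On every bond $\int_\R\ex_j(u_t)\dd t=\ex_j(U)$, and $\E\sum_j\ex_j(U)=\En(p,\psi_R)-\sigma$. So \eqref{tangent}, \eqref{unfold} and \eqref{smallexcess} give
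\begin{equation}\label{leak}
\Big\langle\Big|\sum_{j=1}^d\nabla_j^-Y^i_j\Big|\Big\rangle\le CR^{-25/24}\,.
\end{equation}

\step{2: the flux is proportional to the gap}
For an integer $L\ge1$ let $S_L:=\{0,\dots,L-1\}^n$ and
\[
\bar X^i(x):=L^{-n}\sum_{x'\in S_L}X^i(x+x')\,,\qquad\delta(L):=\max_{1\le i\le d}\E|\bar X^i-v^i|\,.
\]
By the mean ergodic theorem, $\delta(L)\to0$ as $L\to+\infty$. The fields $X^i$, and hence $\delta(L)$, do not depend on $R$ or $\theta$. We have
\[
M_LY^i_j(y)=\sum_kL^{-n}\sum_{x'\in S_L}(X^i_jw)\big((y,k)+x'\big)\,,
\]
and $v^i_j=\kappa\delta_{ij}$ for $j\le d$. Therefore, with $x=(y,k)$,
\[
|M_LY^i_j-\kappa\delta_{ij}\gamma|(y)\le\sum_k|\bar X^i(x)-v^i|\,w(x)+c_2\sum_kL^{-n}\sum_{x'\in S_L}|w(x+x')-w(x)|\,.
\]
Now $\int_\R w(0)\dd t=\theta$ and $\int_\R|w(x')-w(0)|\dd t\le2|U(x')-U(0)|$. Also $\E|\nabla U|\le C$ by \eqref{smallexcess}. By \eqref{unfold} we conclude that
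\begin{equation}\label{proportional}
\langle|M_LY^i_j-\kappa\delta_{ij}\gamma|\rangle\le\theta\delta(L)+CL\,.
\end{equation}

\step{3: the gap on a single column}
Put
\[
A_{ij}:=\delta_{ij}\gamma-\kappa^{-1}M_LY^i_j\,,\qquad B_i:=\kappa^{-1}M_L\sum_{j=1}^d\nabla_j^-Y^i_j\,.
\]
Then $\nabla_i^-\gamma=\sum_j\nabla^-_jA_{ij}+B_i$ for $i=1,\dots,d$. We estimate $\gamma-M_R\gamma$ by Lemma \ref{lem:CZ} with $s=\theta/4$, using \eqref{leak} and \eqref{proportional}. We estimate $M_R\gamma-\theta$ by \eqref{meangap}. For $R^{1/4}\ge2\theta+1$ this gives
\[
\big\langle\chi_{\{|\gamma-\theta|>\theta/2\}}\big\rangle\le C\Big(\delta(L)+\frac L\theta+R^{-1/24}\Big)\,.
\]
We choose first $L$, then $\theta\ge16$, and finally $R_0$, so that the right-hand side is at most $1/2$ for $R\ge R_0$. Then $\langle\gamma\chi_{\{\gamma\le2\theta\}}\rangle\ge\theta/4$.

\step{4: conclusion}
By \eqref{unfold} applied to $w\chi_{\{\gamma\le2\theta\}}$,
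\[
\frac\theta4\le\E\big|\{t\in(U(0)-\theta,U(0)]\colon\gamma_t(0)\le2\theta\}\big|\,.
\]
Suppose that the event in \eqref{nondeg} fails and that $t\in[U(0)-\theta+1,U(0)-1]$. Then the $2\theta+1$ sites $ke_n$, $0\le k\le2\theta$, are all counted in $\gamma_t(0)$. So outside that event the above set of levels has measure at most $2$, and it always has measure at most $\theta$. The event thus has probability at least $\frac14-\frac2\theta\ge\frac18$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Step 1: passage to the limit.}
Let $\Xi$ denote the whole stationary field $(J(x),(\xi^{\pm i}(x))_i)_{x\in\Z^n}$. Since $\E|\nabla U_R|\le C$, the laws of $(\Xi,\nabla U_R)$ are tight in the product topology. Let $(\Xi,\Gamma)$ be a limit in law along a sequence $R\to+\infty$. This pair is stationary, and $\Gamma$ is curl-free and, by Fatou's lemma, integrable. The event in \eqref{nondeg} is closed, so $\Gamma$ is non-zero with positive probability.

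For each $i$ and each sign,
\[
\E\sum_j\big(J_j|\nabla_jU_R|-\xi_j^{\pm i}\nabla_jU_R\big)=\En(p,\psi_R)-\sigma\to0\,,
\]
and the summands are non-negative. Hence $J_j|\Gamma_j|=\xi^{\pm i}_j\Gamma_j$ almost surely.

Let $\Phi:=\E[\Gamma\,|\,\Xi]$. Being a function of $\Xi$, it defines a stationary, integrable, curl-free field on $\Omega$. Moreover
\[
J_j|\Phi_j|\le\E\big[J_j|\Gamma_j|\,\big|\,\Xi\big]=\xi^{\pm i}_j\Phi_j\le J_j|\Phi_j|\,.
\]
Therefore
\begin{equation}\label{calibrated}
J_j|\Phi_j|=\xi_j^{\pm i}\Phi_j\,,\qquad\E\sum_jJ_j|\Phi_j|=\E\sum_jJ_j|\Gamma_j|>0\,.
\end{equation}

\step{2: the slope}
Write $\Phi=\nabla\widetilde U$ with $\widetilde U(0)=0$, and let $p':=\E\Phi$. The stationary field generated by $-L^{-n}\sum_{x\in S_L}\widetilde U(x)$ has gradient $\Phi-L^{-n}\sum_{x\in S_L}\Phi(\cdot+x)$, which tends to $\Phi-p'$ in $L^1(\Omega)$. Since $\xi^{\pm i}$ is bounded and divergence-free, it follows that $\E[\xi^{\pm i}\cdot(\Phi-p')]=0$. By \eqref{calibrated},
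\[
(z\pm v^i)\cdot p'=\E\sum_jJ_j|\Phi_j|>0\,,\qquad i=1,\dots,d\,.
\]
Thus $p'$ is orthogonal to every $v^i$. So $p'=ap$ for some $a$, and $a\sigma=\E\sum_jJ_j|\Phi_j|>0$. Hence $U:=\widetilde U/a$ is a corrector in direction $p$.

\step{3: the level sets}
On each bond, $\nabla_ju_t$ is either zero or has the sign of $\nabla_jU$. So \eqref{calibrated} implies that almost surely $J_j|\nabla_ju_t|=\xi_j\nabla_ju_t$ for all $t$ and all bonds. Let $v$ differ from $u_t$ on a finite set, and let $B$ consist of the bonds meeting that set. As $\xi$ is divergence-free,
\[
\F(v,B)\ge\sum_B\xi_j\nabla_jv=\sum_B\xi_j\nabla_ju_t=\F(u_t,B)\,.
\]
This proves $(i)$.

By the pointwise ergodic theorem, almost surely the derivatives of $r^{-1}(U-\ell)(\lfloor r\,\cdot\rfloor)$ are locally bounded as measures and converge weakly$^*$ to $0$. By compactness in $BV$, the mean oscillation of $U-\ell$ on $[-r,r]^n$ is $o(r)$. In particular the means of $U-\ell$ on $[-r,r]^n$ and on $[-2r,2r]^n$ differ by $o(r)$. Summing over dyadic scales, these means are themselves $o(r)$. Hence $r^{-1}U(\lfloor r\,\cdot\rfloor)\to\ell$ in $L^1_{\rm loc}(\R^n)$, which implies $(ii)$.

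It follows that $U$ is unbounded, so infinitely many $u_t$ are distinct. Finally, a bond is cut by some $u_t$ exactly when $\nabla_jU\ne0$ on it. This has positive probability for $j=n$, and the ergodic theorem gives $(iii)$.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{theorem}{0}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

We prove the two estimates used in Sections \ref{s:flat} and \ref{s:corrector}. For $\varphi\in BV_{\rm loc}(\R^n)$, let $D'\varphi$ be the part of $D\varphi$ orthogonal to $\nu$, and define the measure
\[
\df(\varphi):=|D'\varphi|+(\nu\cdot D\varphi)^-\,.
\]

\begin{lemma}\label{lem:geom}
Let $E$ have locally finite perimeter and coincide with $H_0$ outside a bounded set. Then $b(E,R)\le CR\,\df(\chi_E)(\R^n)$ for every $R>0$. If in addition $\Per(E,Q^\nu_s(x))\le C_0s^d$ for all $x$ and all $s\ge1$, then
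\[
b(E,R)\le Cb(E,4\rho)+C_{C_0}R\,T(E,\rho)\quad\text{for every }\rho\ge1\,.
\]
\end{lemma}

\begin{proof}
\textit{Step 1: a Poincar\'e inequality.}
We claim that for every cube $Q=Q^\nu_s(x)$ and every $\varphi\in BV(Q)$,
\begin{equation}\label{poincare}
\beta(E,Q)\le2\int_Q|\chi_E-\varphi|\dd x+Cs\,\df(\varphi)(Q)\,.
\end{equation}
Let $g$ be the mean of $\varphi$ on the slices of $Q$ orthogonal to $\nu$. The Poincar\'e inequality on the slices gives $\int_Q|\varphi-g|\le Cs|D'\varphi|(Q)$. Adding to $g$ its cumulative negative variation, we get a non-decreasing function $\hat g$ of $x\cdot\nu$ with $\int_Q|g-\hat g|\le s(\nu\cdot D\varphi)^-(Q)$. In $Q$ the set $\{\hat g>1/2\}$ coincides a.e.\ with some $H_a$, and $|\chi_E-\hat g|\ge1/2$ on $E\triangle H_a$. This proves \eqref{poincare}.

Integrating over the centres, we obtain for every set $F$ of locally finite perimeter
\begin{equation}\label{poincare2}
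b(E,R)\le2|E\triangle F|+CR\,\df(\chi_F)(\R^n)\,.
\end{equation}
The choice $F=E$ gives the first assertion.

\step{2: the bad cubes}
Tile $\R^n$ with a grid of cubes $Q$ of side $\rho$ and put $\beta_Q:=\beta(E,3Q)$. Then $\sum_Q\beta_Q\le4^nb(E,4\rho)$. Call $Q$ \emph{bad} if $\beta_Q>\delta\rho^n$, where $\delta=\delta(n)$ is fixed in Step 3.

Let $\eta$ be a smooth radial probability density supported in the ball of radius $1/2$, with $\eta(0)>0$. Set $\eta_s:=s^{-n}\eta(\cdot/s)$ and $\varphi_s:=\chi_E*\eta_s$. For $\delta'\in(0,1)$,
\[
\int_{3Q}|\chi_E-\varphi_{\delta'\rho}|\dd x\le\delta'\rho\Per(E,4Q)\le C_{C_0}\delta'\rho^n\,.
\]
If $\delta'$ is small in terms of $\delta$ and $C_0$, then \eqref{poincare} shows that every bad cube satisfies $\df(\varphi_{\delta'\rho})(3Q)\ge c\rho^d$. If $|\zeta|\le1$ and $\zeta\cdot\nu\le0$, then $c\delta'\zeta*\eta_{\delta'\rho}$ is admissible for $T(E,\rho)$, provided $\zeta$ has compact support. By duality, $\df(\varphi_{\delta'\rho})(\R^n)\le CT(E,\rho)/\delta'$. Hence
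\begin{equation}\label{bad}
\rho^d\,\#\{\text{bad cubes}\}\le C_{C_0}T(E,\rho)\,.
\end{equation}

\step{3: a regularised set}
Let $\varphi:=\varphi_\rho$, and let $F$ be obtained from $\{\varphi>1/2\}$ by removing the bad cubes. Suppose that $Q$ is not bad and that $H_a$ attains $\beta_Q$. We have $\chi_{H_a}*\eta_\rho=\Theta((x\cdot\nu-a)/\rho)$, where $\Theta$ is a fixed smooth non-decreasing function with $\Theta(0)=1/2$ and $\Theta'(0)>0$. In $2Q$,
\[
|\varphi-\chi_{H_a}*\eta_\rho|+\rho|D(\varphi-\chi_{H_a}*\eta_\rho)|\le C\beta_Q\rho^{-n}\le C\delta\,.
\]
Fix $\delta$ small. Then, within $2Q$, the sets $\{\varphi>1/2\}\triangle H_a$ and $\{\varphi=1/2\}$ lie in the strip $|x\cdot\nu-a|\le C\beta_Q\rho^{-d}$, and in that strip $\nu\cdot D\varphi\ge c/\rho$. So $\{\varphi>1/2\}$ is there the region above a graph with slope at most $C\rho|D'\varphi|$. Consequently
\[
|(E\triangle F)\cap Q|\le C\beta_Q\,,\qquad\df(\chi_{\{\varphi>1/2\}})(\overline Q)\le C\rho^n\max_{\overline Q}|D'\varphi|\,.
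\]
The first bound also holds for bad cubes, by their definition. Thus $|E\triangle F|\le Cb(E,4\rho)$.

Let $e\perp\nu$ be a unit vector and let $x_Q$ maximise $|e\cdot D\varphi|$ on $\overline Q$. Only finitely many of these maxima are non-zero. The field $c\sum_Q\pm\eta((x_Q-\cdot)/\rho)\,e$, summed over the corresponding cubes, is admissible for $T(E,\rho)$. With the appropriate signs it gives $\sum_Q\rho^n|e\cdot D\varphi(x_Q)|\le CT(E,\rho)$. Removing a bad cube adds at most $C\rho^d$ to $\df(\chi_F)$. So, by \eqref{bad}, $\df(\chi_F)(\R^n)\le C_{C_0}T(E,\rho)$, and \eqref{poincare2} concludes the proof.
\end{proof}

\begin{lemma}\label{lem:CZ}
Let $\gamma$, $A_{ij}$, $B_i$ be integrable stationary random fields on $\Z^d$, with expectation denoted by $\langle\cdot\rangle$, such that
\begin{equation}\label{gradeq}
\nabla_i^-\gamma=\sum_{j=1}^d\nabla_j^-A_{ij}+B_i\,,\qquad i=1,\dots,d\,.
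\end{equation}
Then, for every integer $R\ge1$ and every $s>0$,
\[
s\,\big\langle\chi_{\{|\gamma-M_R\gamma|>s\}}\big\rangle\le C\big(\langle|A|\rangle+R\langle|B|\rangle\big)\,,
\]
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
It suffices to show that finitely supported deterministic solutions of \eqref{gradeq} satisfy
\begin{equation}\label{weaktype}
s\,\#\{|\gamma-M_R\gamma|>s\}\le C\big(\|A\|_1+R\|B\|_1\big)\,.
\end{equation}
Indeed, multiplying the stationary fields by $\chi_{\Lambda_N}$ preserves \eqref{gradeq}, up to adding to $B$ a term whose expected $\ell^1$-norm is $O(N^{d-1})$. One then takes expectations in \eqref{weaktype}, divides by $N^d$ and lets $N\to+\infty$.

Extend all the functions to $\R^d$ as constants on unit cubes. Then $\nabla^-_jf=\partial_jI_jf$, where $I_jf:=\int_0^1f(\cdot-te_j)\dd t$. Hence
\[
\partial_i\gamma=\sum_j\partial_jA'_{ij}+B_i\,,\qquad A'_{ij}:=I_jA_{ij}+\delta_{ij}(\gamma-I_i\gamma)\,.
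\]
Since $\|\gamma-I_i\gamma\|_1\le\|\nabla_i^-\gamma\|_1$, equation \eqref{gradeq} gives $\|A'\|_1\le C(\|A\|_1+\|B\|_1)$. Let $\gamma_R:=e^{R^2\Delta}\gamma$, and let $\mathcal R_{ij}$ be the Fourier multiplier with symbol $k_ik_j/|k|^2$. Then
\[
\gamma-\gamma_R=\sum_{i,j}\mathcal R_{ij}\big(A'_{ij}-e^{R^2\Delta}A'_{ij}\big)-\sum_i\int_0^{R^2}\partial_ie^{t\Delta}B_i\dd t\,.
\]
The last sum has $L^1$-norm at most $CR\|B\|_1$. The operators $\mathcal R_{ij}$ commute with $M_R$ and are of weak type $(1,1)$, that is, $s|\{|\mathcal R_{ij}f|>s\}|\le C\|f\|_1$ (see \cite[Chapters II and III]{Ste}). So $({\rm Id}-M_R)(\gamma-\gamma_R)$ obeys the weak-type bound in \eqref{weaktype}. The remaining part of $\gamma-M_R\gamma$ satisfies
\[
\|\gamma_R-M_R\gamma_R\|_1\le CR\|D\gamma_R\|_1\le C\|A'\|_1+CR\|B\|_1\,,
\]
and \eqref{weaktype} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale} K.~S. Alexander, \emph{Approximation of subadditive functions and convergence rates in limiting-shape results}, Ann. Probab. \textbf{25} (1997).

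\bibitem{ACR} R. Alicandro, M. Cicalese, M. Ruf, \emph{Domain formation in magnetic polymer composites: an approach via stochastic homogenization}, Arch. Ration. Mech. Anal. \textbf{218} (2015).

\bibitem{All} W.~K. Allard, \emph{An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math. \textbf{44}, Amer. Math. Soc., 1986.

\bibitem{BGP} M. Bassan, S. Gilboa, R. Peled, \emph{Non-constant ground configurations in the disordered ferromagnet}, arXiv:2309.06437.

\bibitem{BK} A. Bovier, C. K\"ulske, \emph{A rigorous renormalization group method for interfaces in random media}, Rev. Math. Phys. \textbf{6} (1994).

\bibitem{BP} A. Braides, A. Piatnitski, \emph{Homogenization of surface and length energies for spin systems}, J. Funct. Anal. \textbf{264} (2013).

\bibitem{BEF} J. Bricmont, A. El Mellouki, J. Fr\"ohlich, \emph{Random surfaces in statistical mechanics: roughening, rounding, wetting,\dots}, J. Stat. Phys. \textbf{42} (1986).

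\bibitem{CdlL} L.~A. Caffarelli, R. de la Llave, \emph{Planelike minimizers in periodic media}, Comm. Pure Appl. Math. \textbf{54} (2001).

\bibitem{CdlL2} L.~A. Caffarelli, R. de la Llave, \emph{Interfaces of ground states in Ising models with periodic coefficients}, J. Stat. Phys. \textbf{118} (2005).

\bibitem{CDMSZ} F. Cagnetti, G. Dal Maso, L. Scardia, C.~I. Zeppieri, \emph{Stochastic homogenisation of free-discontinuity problems}, Arch. Ration. Mech. Anal. \textbf{233} (2019).

\bibitem{CGN} A. Chambolle, M. Goldman, M. Novaga, \emph{Plane-like minimizers and differentiability of the stable norm}, J. Geom. Anal. \textbf{24} (2014).

\bibitem{CT} A. Chambolle, G. Thouroude, \emph{Homogenization of interfacial energies and construction of plane-like minimizers in periodic media through a cell problem}, Netw. Heterog. Media \textbf{4} (2009).

\bibitem{DEHP} B. Dembin, D. Elboim, D. Hadas, R. Peled, \emph{Minimal surfaces in random environment}, arXiv:2401.06768.

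\bibitem{DPR} G. De Philippis, F. Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. \textbf{184} (2016).

\bibitem{DZ} J. Ding, Z. Zhuang, \emph{Long range order for random field Ising and Potts models}, Comm. Pure Appl. Math. \textbf{77} (2024).

\bibitem{FFS} D.~S. Fisher, J. Fr\"ohlich, T. Spencer, \emph{The Ising model in a random magnetic field}, J. Stat. Phys. \textbf{34} (1984).

\bibitem{Mar} R. Marziani, \emph{$\Gamma$-convergence and stochastic homogenisation of phase-transition functionals}, ESAIM Control Optim. Calc. Var. \textbf{29} (2023).

\bibitem{MS} S. Miracle-Sol\'e, \emph{Facet shapes in a Wulff crystal}, arXiv:1206.3736.

\bibitem{Mor} P.~S. Morfe, \emph{Surface tension and $\Gamma$-convergence of Van der Waals--Cahn--Hilliard phase transitions in stationary ergodic media}, J. Stat. Phys. \textbf{181} (2020).

\bibitem{OAI1} OpenAI, \emph{No bigeodesics in planar first-passage percolation}, preprint (2026), github.com/openai/math.

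\bibitem{OAI2} OpenAI, \emph{Strict convexity and differentiability of the planar exponential first-passage limit shape}, preprint (2026), github.com/openai/math.

\bibitem{Ste} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Tal} M. Talagrand, \emph{Concentration of measure and isoperimetric inequalities in product spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{81} (1995).

\bibitem{Val} E. Valdinoci, \emph{Plane-like minimizers in periodic media: jet flows and Ginzburg--Landau-type functionals}, J. Reine Angew. Math. \textbf{574} (2004).

\end{thebibliography}

\end{document}
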